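\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hmargin=1.1in,vmargin=1.03in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ghat}{\widehat g}
\newcommand{\uG}{\underline G}
\newcommand{\tM}{\widetilde M}
\newcommand{\tG}{\widetilde G}

\title[Milnor and Liouville theorems under spectral Ricci curvature]
{Milnor and Liouville Theorems under Spectral Ricci Curvature}
\author{Claude}
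\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^n$, $n\geq3$, be complete with nonnegative spectral Ricci curvature at a coefficient $\gamma<4/(n-1)$. We prove that every finitely generated subgroup of $\pi_1(M)$ is virtually nilpotent, with polynomial growth of degree at most $n$, and that every bounded harmonic function on $M$ is constant. Both statements fail at $\gamma=4/(n-1)$ in every dimension. No bound on the supersolution, the curvature or the volume growth is assumed, and no conformal metric is required to be complete. The proofs rest on a sharp gradient estimate for the Green's function at the coefficient $(n-1)/(n-2)$. As an application, both theorems hold on complete two-sided stable minimal hypersurfaces in nonnegatively curved manifolds of dimension four, five and six.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

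Milnor's theorem on the growth of the fundamental group \cite{Mil68} and Yau's Liouville theorem \cite{Yau75} are, together with the splitting theorem, basic global facts about complete manifolds of nonnegative Ricci curvature. The splitting theorem for manifolds with two ends is now known under a spectral curvature condition in an optimal range. In this paper we find the optimal range for Milnor's theorem and for the Liouville property of bounded harmonic functions.

All manifolds are smooth, connected and without boundary, and $\Delta=\operatorname{div}\nabla$. Let $\rho(x)$ be the least eigenvalue of $\Ric_g$ at $x$. For $\gamma\geq0$, put
\begin{equation}\label{eq:Q}
 L_\gamma:=-\gamma\Delta+\rho,\qquad
 Q_\gamma(\varphi):=\int_M\bigl(\gamma|\nabla\varphi|^2+\rho\varphi^2\bigr)\,dV_g .
\end{equation}
We write $Q_\gamma\geq0$, and speak of \emph{nonnegative spectral $\gamma$-Ricci curvature}, if this form is nonnegative on $C_c^\infty(M)$. The condition weakens as $\gamma$ increases. It includes the setting of Li--Wang \cite{LW06}, where $\Ric\geq-\gamma\varrho g$ for a weight satisfying $\int\varrho\varphi^2\leq\int|\nabla\varphi|^2$. It also arises on stable minimal hypersurfaces.

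Two coefficients have emerged in this theory. Antonelli--Xu \cite{AX24} proved a sharp volume bound and finiteness of $\pi_1$ for closed manifolds with $\lambda_1(L_\gamma)>0$ and $\gamma\leq(n-1)/(n-2)$. Antonelli--Pozzetta--Xu \cite{APX24} and Catino--Mari--Mastrolia--Roncoroni \cite{CMMR24} proved that a complete manifold with two ends splits if $Q_\gamma\geq0$ for some $\gamma<4/(n-1)$; see also Hong--Wang \cite{HW26a}. Sun--Wang--Zhu \cite{SWZ26} obtained a warped product splitting at $(n-1)/(n-2)$ when a conformal metric defined by the supersolution is complete. Mannella--Pozzetta \cite{MP26} independently treated dimension three and deduced a description of the codimension one homology.

Less is known about a general open manifold, which has one end and need not contain a weighted line. For $\gamma<1/(n-2)$, a conformal change produces a finite-dimensional Bakry--\'Emery condition, to which the classical methods apply when the new metric is complete; see \cite{CMT23,Car26}. For $\gamma<4/(n-1)$, Jin \cite{Jin26} showed that the bottom of the spectrum of $-\Delta$ vanishes. Hong--Wang \cite{HW26b} proved polynomial weighted volume growth for certain radial domains, which need not contain large metric balls. These results do not control the growth of $\pi_1(M)$ up to the splitting threshold. Indeed, the Ricci inequality in the radial direction alone allows ends with arbitrary fundamental group for every $\gamma>0$; see Remark~\ref{rem:radial}.

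From now on $n\geq3$ and
\begin{equation}\label{eq:parameters}
 m:=n-1,\qquad \beta:=\frac{n-1}{n-2}.
\end{equation}
Thus $4/(n-1)\leq\beta\leq2$. A manifold is \emph{nonparabolic} if $-\Delta$ has a positive Green's function, and the minimal one is then denoted by $G$. Closed manifolds count as parabolic. Our first main theorem concerns the fundamental group.

\begin{theorem}[Polynomial growth]\label{thm:milnor}
Let $(M^n,g)$ be complete, $n\geq3$, and suppose that $Q_\gamma\geq0$ for some $0\leq\gamma<4/(n-1)$. Then every finitely generated subgroup of $\pi_1(M)$ is virtually nilpotent and has polynomial growth of degree at most $n$. Unless $\rho\equiv0$, the degree is at most $\max\{n-2,2\}$.

If $M$ is parabolic, the same conclusions hold for all $0\leq\gamma<\beta$.
\end{theorem}

In particular, $\dim H_1(M;\mathbb Q)\leq n$, since loops representing $k$ independent classes generate a group that maps onto $\mathbb Z^k$. Every finitely generated virtually nilpotent group is the fundamental group of a complete manifold of positive Ricci curvature \cite{Wei88,Wil00}. So, when all dimensions are allowed, the spectral condition below $4/(n-1)$ admits exactly the same finitely generated groups as the pointwise one.

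The second main theorem is a Liouville theorem, with a growth rate measured by the Green's function.

\begin{theorem}[Liouville property]\label{thm:liouville}
Let $(M^n,g)$ be complete, $n\geq3$, and suppose that $Q_\gamma\geq0$ for some $0\leq\gamma<4/(n-1)$. Then every bounded harmonic function on $M$ is constant. More generally, if $M$ is nonparabolic and $o\in M$, a harmonic function $h$ is constant provided
\begin{equation}\label{eq:growth}
 |h|\leq C\bigl(1+G(o,\cdot)^{-\alpha}\bigr)
 \quad\text{for some}\quad
 0\leq\alpha<\alpha_\gamma:=\frac\beta2\Bigl(1+\sqrt{1-\frac\gamma\beta}\Bigr)-1 .
\end{equation}
\end{theorem}

The exponent $\alpha_\gamma$ decreases from $\alpha_0=1/(n-2)$, which corresponds to linear growth on $\R^n$, to zero at $\gamma=4/(n-1)$.

\begin{remark}[Sharpness]\label{rem:sharp}
For every $n\geq3$, both theorems fail at $\gamma=4/(n-1)$; see Example~\ref{ex:hyperbolic}. The parabolic statement fails for every $\gamma>\beta$, because connected sums of copies of $S^1\times S^{n-1}$ then carry metrics with $\lambda_1(L_\gamma)>0$ \cite{AX25}. Flat tori show that the degree $n$ is attained.
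\end{remark}

The main application is to minimal hypersurfaces. Neither properness nor bounded geometry is assumed.

\begin{corollary}[Stable minimal hypersurfaces]\label{cor:minimal}
Let $M^n\to X^{n+1}$, $n\geq3$, be a complete two-sided stable minimal immersion. Assume that $n\leq5$ and $X$ has nonnegative sectional curvature, or that $n\leq4$ and $X$ has nonnegative bi-Ricci curvature. Then $M$ has no nonconstant bounded harmonic function, and every finitely generated subgroup of $\pi_1(M)$ is virtually nilpotent with growth of degree at most $n$.
\end{corollary}

Both theorems come from an estimate at the larger coefficient $\beta$. Call $L_\beta$ \emph{subcritical} if $\beta^{-1}L_\beta=-\Delta+\rho/\beta$ has a positive Green's function, and denote the minimal one by $G_\beta$.

\begin{theorem}[Gradient estimate]\label{thm:gradient}
Let $(M^n,g)$ be complete and nonparabolic, $n\geq3$, and suppose that $L_\beta$ is subcritical. Then
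\begin{equation}\label{eq:gradient}
 |\nabla_xG(x,y)|\leq c_n\,G_\beta(x,y)^\beta\qquad(x\neq y),
\end{equation}
where $c_n=(n-2)^\beta|S^{n-1}|^{\beta-1}$.
\end{theorem}

Equality holds on $\R^n$ and on $\mathbb H^n$. When $\Ric\geq0$ we have $G_\beta\leq G$, and \eqref{eq:gradient} recovers Colding's estimate \cite{Col12}. Behind it lies the classical fact that $|\nabla G|^{1/\beta}$ is a subsolution of $L_\beta$. This was used by Li--Wang \cite{LW06}, and by Carron \cite{Car19} to obtain estimates of the same type when a Schr\"odinger operator has a solution pinched between positive constants. Theorem~\ref{thm:gradient} needs no condition at infinity. We prove it by taking a Lipschitz envelope of $G$ for a weighted distance. The weighted comparison is that of \cite{Wyl17,HW26a,SWZ26}. That inf-convolution preserves Laplacian bounds under a Ricci lower bound is a known principle; see \cite{MS21}.

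Let us explain how the two coefficients interact. We read \eqref{eq:gradient} with $x$ fixed and with the \emph{pole} $y$ tending to infinity. By symmetry, the right side is then a power of a decaying solution of $L_\beta$. If $Q_\gamma\geq0$, an Agmon estimate shows that this solution is bounded, in a mean square sense, by $G^c$ for every
\[
 c<\tfrac12\bigl(1+\sqrt{1-\gamma/\beta}\bigr).
\]
One can choose $c$ with $\beta c>1$ exactly when $\gamma<4/(n-1)$. In that range, moving $x$ changes $G(x,y)$ by an amount negligible compared with $G(x,y)$, and this gives Theorem~\ref{thm:liouville}. For Theorem~\ref{thm:milnor}, we sum \eqref{eq:gradient} over an orbit in the universal cover. The exponent $\beta$ is also the Sobolev exponent of a group with growth of degree $n-1$, so any such subgroup forces $G\leq CG_\beta^\beta$ on $M$. This contradicts the same decay estimate.

Section~\ref{sec:green} collects the facts on Green's functions and proves the decay estimate. Section~\ref{sec:distance} proves Theorem~\ref{thm:gradient}. Theorems~\ref{thm:liouville} and~\ref{thm:milnor} are proved in Sections~\ref{sec:liouville} and~\ref{sec:groups}. Section~\ref{sec:examples} contains the examples, and Section~\ref{sec:minimal} treats minimal hypersurfaces.

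\section{Positive supersolutions and Green's functions}\label{sec:green}

In this section we show that $G_\beta$ exists under our hypotheses and estimate its decay in terms of $G$.

We use the following standard facts; see \cite{FCS80,Gri99,Pin07}. The function $\rho$ is locally Lipschitz, so solutions of $L_\gamma u=0$ are $C^2$. For $\gamma>0$, the condition $Q_\gamma\geq0$ is equivalent to the existence of a positive $C^2$ function $u$ with $L_\gamma u\geq0$. An operator having a positive supersolution that is not a solution is subcritical. On a noncompact manifold, minimal Green's functions are the increasing limits of the Dirichlet Green's functions of a smooth exhaustion $\Omega_j$, which we extend by zero. They are symmetric. As $r=d(x,y)\to0$,
\begin{equation}\label{eq:pole}
 G(x,y)\sim G_\beta(x,y)\sim\frac{r^{2-n}}{(n-2)|S^{n-1}|},\qquad
 |\nabla_xG(x,y)|\sim\frac{r^{1-n}}{|S^{n-1}|}.
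\end{equation}

\begin{lemma}[Subcriticality]\label{lem:subcritical}
Suppose that $Q_\gamma\geq0$ for some $\gamma<\beta$. If $\rho\not\equiv0$, or if $M$ is nonparabolic, then $L_\beta$ is subcritical.

Whenever $L_\beta$ is subcritical, there is a positive $C^2$ function $w$ with $L_\beta w>0$ everywhere. In particular, $L_\beta$ is subcritical on every Riemannian cover of $M$.
\end{lemma}

\begin{proof}
After increasing $\gamma$, we may assume $\gamma>0$. Take $u>0$ with $L_\gamma u\geq0$ and put $U=u^{\gamma/\beta}$. Then
\[
 \frac{L_\beta U}{U}=\frac{L_\gamma u}{u}
 +\gamma\Bigl(1-\frac\gamma\beta\Bigr)|\nabla\log u|^2\geq0 .
\]
The right side vanishes identically only if $u$ is constant and $\rho\equiv0$. If $\rho\equiv0$, subcriticality is the same as nonparabolicity.

For the second assertion, take a locally finite smooth partition of unity $\phi_i$ with compact supports and set $w=\sum_i\varepsilon_i\int G_\beta(\cdot,z)\phi_i(z)\,dV(z)$. If the numbers $\varepsilon_i>0$ decrease fast enough, the series converges in $C^2_{\rm loc}$. The function $w$ lifts to every cover.
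\end{proof}

Now let $M$ be nonparabolic and fix $o\in M$. Abbreviate $G=G(o,\cdot)$, write $G_j$ for the Dirichlet Green's function of $\Omega_j$ with pole $o$, and put $Z=\nabla\log G$. We have
\begin{equation}\label{eq:flux}
 \int_{\{a<G<b\}}|\nabla G|^2=\int_{\{a<G_j<b\}}|\nabla G_j|^2=b-a
 \qquad(0\leq a<b<\infty).
\end{equation}
For $G_j$ this is the divergence theorem. It passes to $G$ because $\int|\nabla(G_k-G_j)|^2=(G_k-G_j)(o)\to0$ as $k\geq j\to\infty$. Since $-\Delta G^{1/2}=\frac14|Z|^2G^{1/2}$ away from $o$, we also have the Hardy inequality
\begin{equation}\label{eq:hardy}
 \int_M|Z|^2\varphi^2\leq4\int_M|\nabla\varphi|^2
\end{equation}
for Lipschitz functions $\varphi$ with compact support in $M\setminus\{o\}$.

The next lemma is an Agmon estimate in the spirit of \cite{LW06}. Let $K_j$ be the Dirichlet Green's function of $-\Delta+\rho/\beta$ on $\Omega_j$ with pole $o$, so that $K_j$ increases to $K:=G_\beta(o,\cdot)$. Fix a smooth function $0\leq\chi\leq1$ that vanishes near $o$ and equals one outside a compact subset of $\Omega_1$.

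\begin{lemma}[Decay of $G_\beta$]\label{lem:agmon}
Let $M$ be nonparabolic with $Q_\gamma\geq0$ for some $\gamma<\beta$, and let
\begin{equation}\label{eq:kappa}
 0\leq\kappa<\tfrac12\sqrt{1-\gamma/\beta}.
\end{equation}
Then the functions $\psi_j=\chi G^{-\kappa}K_j$ satisfy
\begin{equation}\label{eq:agmon-j}
 \sup_j\int_M\bigl(|\nabla\psi_j|^2+|Z|^2\psi_j^2\bigr)<\infty .
\end{equation}
Consequently,
\begin{equation}\label{eq:agmon}
 \int_M\chi^2K^2G^{-2\kappa}|Z|^2<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=\chi G^{-\kappa}$. Testing the equation for $K_j$ against $\eta^2K_j$ gives
\[
 \beta^{-1}Q_\beta(\psi_j)=\int_MK_j^2|\nabla\eta|^2 .
\]
As $Q_\gamma\geq0$, the left side is at least $(1-\gamma/\beta)\int|\nabla\psi_j|^2$. The function $|\nabla\eta|^2-\kappa^2\eta^2|Z|^2$ is supported in the compact set $\operatorname{supp}\nabla\chi$, where $K_j\leq K$ is bounded. Hence \eqref{eq:hardy} yields
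\[
 \Bigl(1-\frac\gamma\beta\Bigr)\int_M|\nabla\psi_j|^2
 \leq\kappa^2\int_M|Z|^2\psi_j^2+C
 \leq4\kappa^2\int_M|\nabla\psi_j|^2+C ,
\]
with $C$ independent of $j$. By \eqref{eq:kappa}, the first term on the right can be absorbed. A second use of \eqref{eq:hardy} gives \eqref{eq:agmon-j}, and monotone convergence gives \eqref{eq:agmon}.
\end{proof}

The threshold of the main theorems enters through the identity
\begin{equation}\label{eq:threshold}
 \frac12\sqrt{1-\frac{4}{m\beta}}=\frac{m-2}{2m}=\frac1\beta-\frac12 .
\end{equation}
Thus $\kappa=1/\beta-1/2$ satisfies \eqref{eq:kappa} precisely when $\gamma<4/(n-1)$.

\section{Weighted distance and the gradient estimate}\label{sec:distance}

This section proves Theorem~\ref{thm:gradient}. We show that the largest minorant of $G$ that is $1$-Lipschitz for a suitable weighted distance is superharmonic. The minimality of $G$ then forces the two functions to agree.

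\subsection{The Riccati inequality}

The following is a form of the weighted comparison in \cite{Wyl17,HW26a,SWZ26}. We include its short proof.

\begin{lemma}\label{lem:riccati}
On an open subset of $M$, let $U>0$ be smooth with $L_\beta U\geq0$, put $v=U^\beta$, and let $\psi$ be a smooth solution of $|\nabla\psi|=v$. Along the integral curves of $N=\nabla\psi/v$, the function $z=v^{-2/m}\Delta\psi$ satisfies
\begin{equation}\label{eq:riccati}
 z'\leq-\frac1m\,v^{\frac2m-1}z^2 .
\end{equation}
In particular, $z$ is nonincreasing, and at the terminal point of an integral arc $c$,
\begin{equation}\label{eq:riccati-int}
 z\leq m\Bigl(\int_cv^{\frac2m-1}\,ds_g\Bigr)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $(\beta-1)/\beta=1/m$, the inequality $L_\beta U\geq0$ becomes $v\Delta v\leq\rho v^2+|\nabla v|^2/m$. Differentiating $|\nabla\psi|=v$ gives $\Hess\psi(N,\cdot)=dv$. If $\nabla^\perp v$ is the part of $\nabla v$ orthogonal to $N$, it follows that
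\[
 |\Hess\psi|^2\geq|\nabla v|^2+|\nabla^\perp v|^2+\frac1m(\Delta\psi-Nv)^2 .
\]
The Bochner formula therefore gives
\begin{align*}
 v\,N(\Delta\psi)
 &=v\Delta v+|\nabla v|^2-|\Hess\psi|^2-v^2\Ric(N,N)\\
 &\leq\frac1m\bigl((Nv)^2-(\Delta\psi-Nv)^2\bigr)
 =\frac2m\,\Delta\psi\,Nv-\frac1m(\Delta\psi)^2 .
\end{align*}
This is \eqref{eq:riccati}. If $z$ is positive at the end of $c$, it is positive along $c$, and integrating $(1/z)'\geq v^{2/m-1}/m$ gives \eqref{eq:riccati-int}.
\end{proof}

\subsection{The Lipschitz envelope}

Fix $y\in M$. In the rest of this section, $G=G(\cdot,y)$ and $M'=M\setminus\{y\}$.

\begin{proposition}[Comparison with a supersolution]\label{prop:envelope}
Let $(M,g)$ be complete and nonparabolic. Let $U>0$ be smooth on $M'$ with $L_\beta U\geq0$. If $|\nabla G|\leq U^\beta$ in a punctured neighborhood of $y$, then $|\nabla G|\leq U^\beta$ on $M'$.
\end{proposition}

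\begin{proof}
Put $v=U^\beta$, and let $\hat d$ be the length distance of $\ghat=v^2g$ on $M'$. This metric may be incomplete. Define
\[
 \uG(x)=\inf_{x'\in M'}\bigl(G(x')+\hat d(x,x')\bigr).
\]
Then $0\leq\uG\leq G$, and $\uG$ is $1$-Lipschitz for $\hat d$. It suffices to prove that $\uG=G$.

Choose a closed ball $D$ about $y$ with $|\nabla G|\leq v$ on $D\setminus\{y\}$. Along a curve in $D\setminus\{y\}$, the change in $G$ is at most the $\ghat$-length. This has two consequences. First, curves of bounded $\ghat$-length that start at a given point stay a definite distance away from $y$. Second, by stopping a curve when it first leaves $D$,
\begin{equation}\label{eq:near-pole}
 \uG\geq G-\max_{\partial D}G\quad\text{on }D\setminus\{y\}.
\end{equation}

We claim that $\Delta\uG\leq0$ on $M'$ in the support sense. That is, at each point $\uG$ has smooth upper supports whose Laplacian at that point is less than any prescribed positive number. Fix $x\in M'$.

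\smallskip\noindent
\emph{Step 1: a minimizing curve.}
Choose curves $c_j:[0,\ell_j]\to M'$ starting at $x$, of unit speed for $g$, with
\[
 G(c_j(\ell_j))+\int_0^{\ell_j}v(c_j(t))\,dt\longrightarrow\uG(x).
\]
They avoid a fixed neighborhood of $y$. Since $g$ is complete, after passing to a subsequence we have $\ell_j\to\ell\in[0,\infty]$, and $c_j$ converges locally uniformly to a $1$-Lipschitz curve $\sigma$ in $M'$. For $s<\ell$, splitting $c_j$ at time $s$ and passing to the limit gives
\[
 \uG(x)\geq\int_0^sv(\sigma(t))\,dt+\uG(\sigma(s)).
\]
On the other hand,
\[
 \uG(x)-\uG(\sigma(s))\leq\hat d(x,\sigma(s))
 \leq L_{\ghat}(\sigma|_{[0,s]})\leq\int_0^sv(\sigma(t))\,dt .
\]
All these inequalities are therefore equalities. Thus $\sigma$ is a minimizing $\ghat$-geodesic, parametrized by $g$-arclength, and
\begin{equation}\label{eq:calibrated}
 \uG(x)=\int_0^sv(\sigma(t))\,dt+\uG(\sigma(s))\qquad(s<\ell).
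\end{equation}
If $\ell<\infty$, we also have $\uG(x)=\int_0^\ell v(\sigma)\,dt+G(\sigma(\ell))$. When $\ell=0$, the harmonic function $G$ is itself an upper support at $x$. Two cases remain.

\smallskip\noindent
\emph{Step 2: the case $\ell=\infty$.}
Fix $s>0$. Since $\sigma$ minimizes beyond $s$, no point of $\sigma([0,s))$ is conjugate to $\sigma(s)$ along $\sigma$. The $\ghat$-exponential map at $\sigma(s)$ thus defines a smooth radial function near $\sigma([0,s))$. Adding the constant $\uG(\sigma(s))$, we obtain a smooth function $\psi\geq\uG$ with $|\nabla\psi|_g=v$. By \eqref{eq:calibrated}, $\psi(x)=\uG(x)$. Lemma~\ref{lem:riccati}, applied to the reversed arc, gives
\[
 \Delta\psi(x)\leq m\,v(x)^{2/m}\Bigl(\int_0^sv(\sigma)^{\frac2m-1}\,dt\Bigr)^{-1}.
\]
By \eqref{eq:calibrated}, $\int_0^\infty v(\sigma)\,dt\leq\uG(x)$. Hence $v(\sigma(t))\leq1$ on a set of infinite measure. Since $2/m-1\leq0$, the integral in the last display tends to infinity with $s$. This gives the required supports.

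\smallskip\noindent
\emph{Step 3: the case $0<\ell<\infty$.}
Write $x'=\sigma(\ell)$, $a=G(x')$, $\tau(t)=\sigma(\ell-t)$ and $N=\dot\tau(0)$. For small $\delta>0$, the function $G+\hat d(\tau(\delta),\cdot)$ is smooth near $x'$ and has a local minimum there. Hence $\nabla G(x')=v(x')N$. Also,
\[
 G(\tau(t))\geq\uG(\tau(t))=a+\int_0^tv(\tau(t'))\,dt' ,
\]
with equality to first order at $t=0$. The $g$-acceleration of $\tau$ is orthogonal to $N$, so comparing second derivatives gives
\begin{equation}\label{eq:second-order}
 \Hess G(N,N)\geq Nv\quad\text{at }x'.
\end{equation}

The curve $\tau$ minimizes $\ghat$-length from the level set $B=\{G=a\}$, which is smooth near $x'$, to $x$. Its index form relative to $B$ is thus nonnegative. For $\varepsilon>0$, consider near $x'$ the hypersurface
\[
 B_\varepsilon=\{G+\varepsilon\,d_g(x',\cdot)^2=a\}\subset\{G\leq a\}.
\]
It is tangent to $B$ at $x'$. Its index form exceeds that of $B$ by a positive multiple of $|J(0)|^2$. A $B_\varepsilon$-Jacobi field $J$ vanishing at a later point of $\tau$ must therefore have $J(0)=0$, and then it vanishes identically. So $B_\varepsilon$ has no focal point along $\tau$, including the endpoint $x$.

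The normal exponential map of $B_\varepsilon$ for $\ghat$ now defines a smooth function $\psi$ near $\tau$, with $\psi=a$ on $B_\varepsilon$, $|\nabla\psi|_g=v$, and $\nabla\psi=v\dot\tau$ along $\tau$. Because $B_\varepsilon\subset\{G\leq a\}$, this function is an upper support for $\uG$ at $x$. Let $H_\varepsilon$ be the $g$-mean curvature of $B_\varepsilon$ with respect to $N$. At $x'$, harmonicity of $G$ and \eqref{eq:second-order} give
\[
 \Delta\psi=Nv+vH_\varepsilon
 =Nv-\Hess G(N,N)+2m\varepsilon\leq2m\varepsilon .
\]
By Lemma~\ref{lem:riccati}, $\Delta\psi(x)\leq2m\varepsilon\,(v(x)/v(x'))^{2/m}$. This proves the claim.

\smallskip\noindent
\emph{Step 4: minimality of $G$.}
Let $G_j$ be the Dirichlet Green's function of $\Omega_j$ with pole $y$, and let $0<\delta<1$. The function $\uG-(1-\delta)G_j$ is superharmonic in the support sense on $\Omega_j\setminus\{y\}$. It is nonnegative on $\partial\Omega_j$, and it tends to $+\infty$ at $y$ by \eqref{eq:near-pole}. Calabi's minimum principle \cite{Cal58} shows that it is nonnegative. Letting $j\to\infty$ and $\delta\to0$ gives $\uG\geq G$.
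\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
Let $w$ be as in Lemma~\ref{lem:subcritical}. For $\varepsilon>0$, put
\[
 U_0=(1+\varepsilon)\,c_n^{1/\beta}G_\beta(\cdot,y)+\varepsilon w .
\]
Then $L_\beta U_0>0$ on $M'$. This condition is open in the strong $C^2$ topology, so there is a smooth $U$ on $M'$ with $L_\beta U>0$ and $U_0\leq U\leq(1+\varepsilon)U_0$. By \eqref{eq:pole} and the definition of $c_n$, we have $|\nabla G|\leq U^\beta$ near $y$. Proposition~\ref{prop:envelope} gives this inequality on all of $M'$. Now let $\varepsilon\to0$.
\end{proof}

\section{Harmonic functions}\label{sec:liouville}

We represent a harmonic function near a point $o$ as the potential of a density supported where $G(o,\cdot)$ is small. Theorem~\ref{thm:gradient} bounds the gradient of the kernel at $o$, and Lemma~\ref{lem:agmon} shows that the resulting integral tends to zero.

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
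Bounded harmonic functions on a parabolic manifold are constant, so let $M$ be nonparabolic and let $h$ satisfy \eqref{eq:growth}. Green's functions with different poles are comparable outside a compact set. Hence \eqref{eq:growth} holds for every base point, and it is enough to prove that $\nabla h(o)=0$.

We use the notation of Section~\ref{sec:green}. Since $\alpha<\alpha_\gamma$, we can choose $\kappa$ as in \eqref{eq:kappa} so that $c:=\frac12+\kappa$ satisfies
\begin{equation}\label{eq:c-choice}
 \beta c-1-\alpha>0 .
\end{equation}
Let $0<t<1$ be so small that $G>2t$ on $\overline\Omega_1$. Below, $C$ does not depend on $t$ or $j$. Set
\[
 A_t=\{t\leq G\leq2t\},\qquad
 E_t=t^{-\alpha}|Z|^2+t^\alpha|\nabla h|^2 .
\]
Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$.

\smallskip\noindent
\emph{Step 1: estimates on $A_t$.}
We show that
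\begin{equation}\label{eq:strip}
 \int_{A_t}E_t\leq Ct^{-1-\alpha},\qquad
 \int_{A_t}K^2E_t\leq Ct^{2\kappa-\alpha}.
\end{equation}
The terms involving $|Z|^2$ are bounded by \eqref{eq:flux} and \eqref{eq:agmon}. For the other terms, use the Caccioppoli inequality
\[
 \int_M\varphi^2|\nabla h|^2\leq4\int_Mh^2|\nabla\varphi|^2
\]
with the compactly supported functions $\varphi=\zeta(G_j/t)$ and $\varphi=\psi_j\,\zeta(G/t)$. Both are supported in $\{G\geq t/2\}$, where $|h|\leq Ct^{-\alpha}$. The first has energy at most $C/t$ by \eqref{eq:flux}. The second satisfies $|\nabla\varphi|\leq|\nabla\psi_j|+C\psi_j|Z|$, so its energy is bounded by \eqref{eq:agmon-j}. Letting $j\to\infty$, we obtain
\[
 \int_{A_t}|\nabla h|^2\leq Ct^{-1-2\alpha},\qquad
 \int_{A_t}K^2G^{-2\kappa}|\nabla h|^2\leq Ct^{-2\alpha},
\]
and \eqref{eq:strip} follows. Since $\beta\leq2$, we have $K^\beta\leq t^{\beta c}(1+t^{-2c}K^2)$. Therefore
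\begin{equation}\label{eq:strip-beta}
 \int_{A_t}K^\beta E_t\leq Ct^{\beta c-1-\alpha}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the representation formula.}
Let $h_t=h\,\zeta(G/2t)$ and $f_t=-\Delta h_t$. Then $h_t=h$ near $o$, the function $f_t$ is supported in $A_t$, and
\[
 |f_t|\leq C\bigl(|h||Z|^2+|\nabla h||Z|\bigr)\leq CE_t\quad\text{on }A_t .
\]
By \eqref{eq:strip}, the Green potential $P$ of $|f_t|$ is finite at $o$. By Harnack's inequality it is finite everywhere. The difference between $h_t$ and the Green potential of $f_t$ is harmonic, and its absolute value is at most $P$ plus a multiple of $G$. A harmonic function dominated by a potential vanishes. Hence
\[
 h_t(x)=\int_{A_t}G(x,\xi)f_t(\xi)\,dV(\xi).
\]
For $x$ near $o$ and $\xi\in A_t$, interior estimates give $|\nabla_xG(x,\xi)|\leq CG(o,\xi)$, so we may differentiate under the integral. Apply Theorem~\ref{thm:gradient} with pole $\xi$, and then \eqref{eq:strip-beta}:
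\[
 |\nabla h(o)|\leq c_n\int_{A_t}G_\beta(o,\xi)^\beta|f_t(\xi)|\,dV(\xi)
 \leq Ct^{\beta c-1-\alpha}.
\]
By \eqref{eq:c-choice}, the right side tends to zero with $t$.
\end{proof}

\section{Growth of the fundamental group}\label{sec:groups}

In this section we show that a large subgroup of $\pi_1(M)$ prevents $G_\beta$ from decaying faster than $G^{1/\beta}$. Theorem~\ref{thm:milnor} then follows from Lemma~\ref{lem:agmon}.

Let $\Gamma$ be a group with a finite symmetric generating set $S$ and word balls $B_S(k)$. We need two known results. First, if $\liminf_kk^{-d}|B_S(k)|<\infty$ for some $d$, then $\Gamma$ is virtually nilpotent \cite{Gro81,vdDW84}, and $|B_S(k)|$ is comparable to an integer power of $k$ \cite{Bas72}. Thus, for an integer $\nu\geq2$, either $\Gamma$ is virtually nilpotent with growth of degree at most $\nu-1$, or
\begin{equation}\label{eq:large}
 |B_S(k)|\geq c\,k^\nu\qquad(k\geq1)
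\end{equation}
for some $c>0$. Second, Coulhon--Saloff-Coste \cite{CSC93} proved that \eqref{eq:large} implies
\begin{equation}\label{eq:sobolev}
 \|\phi\|_{\ell^{\nu/(\nu-1)}}\leq C\sum_a\sum_{s\in S}|\phi(as)-\phi(a)|
\end{equation}
for all finitely supported functions $\phi$ on $\Gamma$.

\begin{proposition}[Large subgroups]\label{prop:large}
Let $(M^n,g)$ be complete with $L_\beta$ subcritical. Suppose that a finitely generated subgroup $\Gamma\subset\pi_1(M)$ satisfies \eqref{eq:large} with $\nu=\max\{n-1,3\}$. Then $M$ is nonparabolic and, for $o\in M$,
\begin{equation}\label{eq:reverse}
 G(o,\xi)\leq C\,G_\beta(o,\xi)^\beta
\end{equation}
for all $\xi$ outside a compact set.
\end{proposition}

\begin{proof}
Let $\Pi=\pi_1(M)$ act on the universal cover $\tM$. Summing over the left cosets of $\Gamma$ shows that \eqref{eq:sobolev} holds for finitely supported functions on $\Pi$. By applying it to $(\phi-\varepsilon)_+$, we extend it to nonnegative functions that tend to zero at infinity in $\Pi$. Applying it to $|\phi|^{2(\nu-1)/(\nu-2)}$ and using the Cauchy--Schwarz inequality gives, for finitely supported $\phi$,
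\begin{equation}\label{eq:sobolev-two}
 \|\phi\|^2_{\ell^{2\nu/(\nu-2)}}\leq C\sum_{a\in\Pi}\sum_{s\in S}|\phi(as)-\phi(a)|^2 .
\end{equation}

Fix a lift $\tilde o$ of $o$, and join it to each $s\tilde o$, $s\in S$, by a smooth path. Choose smooth connected precompact neighborhoods $W\Subset W'$ of the union of these paths. We take them so thin that the projection $W_0$ of $\overline{W'}$ is not all of $M$. Let $B$ be a ball about $\tilde o$ such that $B$ and all $sB$, $s\in S$, lie in $W$. Finally, take $\xi\in M\setminus W_0$ and a lift $\tilde\xi$. No translate $aW'$ contains $\tilde\xi$. Since the translates are isometric, all Poincar\'e and Harnack constants below are independent of $a$ and $\xi$.

\smallskip\noindent
\emph{Step 1: the Green's function along the orbit.}
For a compactly supported Lipschitz function $\varphi$ on $\tM$, let $\bar\varphi(a)$ be its mean over $aB$. The Poincar\'e inequality gives
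\[
 |\bar\varphi(as)-\bar\varphi(a)|^2\leq C\int_{aW}|\nabla\varphi|^2 .
\]
The sets $aW$ have bounded overlap, so \eqref{eq:sobolev-two} yields
\begin{equation}\label{eq:averages}
 \|\bar\varphi\|^2_{\ell^{2\nu/(\nu-2)}}\leq C\int_{\tM}|\nabla\varphi|^2 .
\end{equation}
In particular, $\overline B$ has positive capacity, and $\tM$ is nonparabolic. Let $\tG$ be its minimal Green's function and put
\[
 F(a)=\tG(a\tilde o,\tilde\xi).
\]
If $\tG_j$ are the Dirichlet Green's functions of an exhaustion, then $\min\{\tG_j(\cdot,\tilde\xi),1\}$ has energy one by \eqref{eq:flux}. Insert these functions in \eqref{eq:averages}, let $j\to\infty$, and use Harnack's inequality on $aW'$. This shows that $\min\{F,1\}\in\ell^{2\nu/(\nu-2)}$. Hence $F$ tends to zero at infinity.

\smallskip\noindent
\emph{Step 2: summing the gradient estimate.}
By Lemma~\ref{lem:subcritical}, the Green's function $\tG_\beta$ exists on $\tM$. Integrate \eqref{eq:gradient} along the translate by $a$ of the path from $\tilde o$ to $s\tilde o$. Harnack's inequality for $\tG_\beta(\cdot,\tilde\xi)$ on $aW'$ gives
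\[
 |F(as)-F(a)|\leq C\,\tG_\beta(a\tilde o,\tilde\xi)^\beta .
\]
Since $1/\beta<1$, it follows that
\[
 |F(as)^{1/\beta}-F(a)^{1/\beta}|\leq|F(as)-F(a)|^{1/\beta}
 \leq C\,\tG_\beta(a\tilde o,\tilde\xi).
\]
Now $\nu\geq n-1$ means that $\nu/(\nu-1)\leq\beta$. Applying \eqref{eq:sobolev} to $F^{1/\beta}$, we obtain
\begin{equation}\label{eq:summed}
 \Bigl(\sum_{a\in\Pi}F(a)\Bigr)^{1/\beta}
 \leq\|F^{1/\beta}\|_{\ell^{\nu/(\nu-1)}}
 \leq C\sum_{a\in\Pi}\tG_\beta(a\tilde o,\tilde\xi).
\end{equation}

\smallskip\noindent
\emph{Step 3: descending to $M$.}
The lift of $G_\beta(\cdot,\xi)$ is a positive supersolution with a unit source at every point of $\Pi\tilde\xi$. By the maximum principle, it dominates every finite sum of Dirichlet Green's functions with poles at distinct points of that orbit. Hence
\[
 \sum_{a\in\Pi}\tG_\beta(a\tilde o,\tilde\xi)
 =\sum_{a\in\Pi}\tG_\beta(\tilde o,a^{-1}\tilde\xi)\leq G_\beta(o,\xi)<\infty .
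\]
By \eqref{eq:summed}, the series $\sum_a\tG(\cdot,a\tilde\xi)$ converges at $\tilde o$. By Harnack's inequality it converges locally uniformly away from the poles. Its sum descends to a positive Green's function for $-\Delta$ on $M$ with pole $\xi$. Thus $M$ is nonparabolic, and minimality gives $G(o,\xi)\leq\sum_aF(a)$. Together with \eqref{eq:summed}, this proves \eqref{eq:reverse} for $\xi\notin W_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:milnor}]
If $\rho\equiv0$, then $\Ric\geq0$, and the conclusion is that of Milnor \cite{Mil68} and Gromov \cite{Gro81}. Assume that $\rho\not\equiv0$. In both parts of the theorem $\gamma<\beta$, so $L_\beta$ is subcritical by Lemma~\ref{lem:subcritical}. It suffices to exclude a subgroup satisfying \eqref{eq:large} with $\nu=\max\{n-1,3\}$.

Suppose that one exists. Proposition~\ref{prop:large} shows that $M$ is nonparabolic, which already settles the parabolic case. Let $\gamma<4/(n-1)$. By \eqref{eq:threshold}, Lemma~\ref{lem:agmon} applies with $\kappa=1/\beta-1/2$. For small $t_0>0$, we have $\chi=1$ on $\{G<t_0\}$, and \eqref{eq:reverse} gives $K\geq cG^{1/\beta}$ there. Using \eqref{eq:flux},
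\[
 \int_M\chi^2K^2G^{-2\kappa}|Z|^2
 \geq c^2\int_{\{G<t_0\}}\frac{|\nabla G|^2}{G}
 =c^2\int_0^{t_0}\frac{dt}{t}=\infty .
\]
This contradicts \eqref{eq:agmon}.
\end{proof}

\section{Examples and the role of the coefficient}\label{sec:examples}

This section verifies the sharpness statements and explains why a radial comparison does not suffice.

\begin{example}[Failure at $4/(n-1)$]\label{ex:hyperbolic}
Let $\Gamma$ be a closed surface group acting on a totally geodesic plane $\mathbb H^2\subset\mathbb H^n$, and trivially in the normal directions. Let $r$ be the distance to this plane. Then $M=\mathbb H^n/\Gamma$ is complete, $\rho=-m$, and on functions of $r$,
\[
 \Delta=\partial_r^2+\bigl(2\tanh r+(m-2)\coth r\bigr)\partial_r .
\]
The smooth invariant function $u=(\cosh r)^{-m/2}$ satisfies
\[
 \frac{\Delta u}{u}=-\frac{m(m-1)}2+\frac{m(m-2)}4\tanh^2r\leq-\frac{m^2}4 .
\]
Hence $L_{4/m}u\geq0$, and $Q_{4/(n-1)}\geq0$ on both $M$ and $\mathbb H^n$. The group $\pi_1(M)=\Gamma$ has exponential growth, and $\mathbb H^n$ has nonconstant bounded harmonic functions. For $n=3$, the manifold $M$ is the hyperbolic warped product considered in \cite{SWZ26}.
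\end{example}

\begin{example}[Equality in the gradient estimate]
Write $\R^n$ or $\mathbb H^n$ in polar coordinates about $y$, with metric $dr^2+a(r)^2g_{S^{n-1}}$. Then $|\nabla G|=|S^{n-1}|^{-1}a^{1-n}$. The function $a^{2-n}/((n-2)|S^{n-1}|)$ is a positive Green's function for $-\Delta+\rho/\beta$, so it is at least $G_\beta$. This gives the reverse of \eqref{eq:gradient}, and equality holds.
\end{example}

\begin{remark}[Radial and tangential curvature]\label{rem:radial}
Let $(\Sigma^m,g_\Sigma)$ be any closed manifold, and consider the end $dr^2+r^{2s}g_\Sigma$ with $s>1$. For $u=r^{-(ms-1)/2}$,
\[
 \Ric(\partial_r,\partial_r)=-\frac{ms(s-1)}{r^2},\qquad
 \frac{\Delta u}{u}=-\frac{(ms-1)^2}{4r^2}.
\]
For every $\gamma>0$, the inequality $\Ric(\partial_r,\partial_r)\geq\gamma\Delta u/u$ therefore holds when $s$ is close to one, whatever $\pi_1(\Sigma)$ may be. What excludes such an end is its tangential Ricci curvature. This is asymptotic to $-s(ms-1)r^{-2}$ and requires $\gamma\geq4s/(ms-1)>4/m$. A comparison along rays from a fixed center does not see it. Our proofs detect it by differentiating the Green's function in all directions while the pole is far away.
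\end{remark}

\begin{remark}
Yau's theorem also excludes nonconstant \emph{positive} harmonic functions. Theorem~\ref{thm:liouville} does so only under \eqref{eq:growth}, because Lemma~\ref{lem:agmon} controls $G_\beta$ in the mean and not pointwise. We do not know whether the growth assumption can be dropped for positive functions throughout the range $\gamma<4/(n-1)$.
\end{remark}

\section{Stable minimal hypersurfaces}\label{sec:minimal}

It remains to check that the hypersurfaces of Corollary~\ref{cor:minimal} satisfy the spectral condition with a coefficient below $4/(n-1)$. The computation goes back to Shen--Ye \cite{SY96}.

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
Let $N$ be a unit normal and $A$ the shape operator. Stability says that
\begin{equation}\label{eq:stability}
 \int_M\bigl(|A|^2+\Ric_X(N,N)\bigr)\varphi^2\leq\int_M|\nabla\varphi|^2
 \qquad(\varphi\in C_c^\infty(M)).
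\end{equation}
For a unit tangent vector $e$, the Gauss equation and $\operatorname{tr}A=0$ give
\[
 \Ric_M(e,e)=\Ric_X(e,e)-\sec_X(e,N)-|Ae|^2,\qquad
 |Ae|^2\leq\frac{n-1}{n}|A|^2 .
\]
If $\sec_X\geq0$, then $\rho\geq-\frac{n-1}n|A|^2$ and $\Ric_X(N,N)\geq0$. Thus \eqref{eq:stability} gives $Q_{(n-1)/n}\geq0$, and $(n-1)/n<4/(n-1)$ for $n\leq5$.

Nonnegative bi-Ricci curvature means that
\[
 \Ric_X(e,e)+\Ric_X(N,N)-\sec_X(e,N)\geq0
\]
for all orthonormal pairs. In this case $\rho\geq-|A|^2-\Ric_X(N,N)$, so $Q_1\geq0$, and $1<4/(n-1)$ for $n\leq4$. Theorems~\ref{thm:milnor} and~\ref{thm:liouville} apply in both cases.
\end{proof}

\end{document}
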